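\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\underline{M}}
\newcommand{\R}{\underline{R}}
\newcommand{\upi}{\underline{\pi}_0}
\newcommand{\eff}{\underline{A}^{+}_{Z}}
\newcommand{\defeq}{\vcentcolon=}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\title[Presenting Symmetric Powers and Norms]{A Short Proof of the Presentations
of Symmetric Powers and Norms of Mackey Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ullman found generators and relations for the symmetric powers, norms and
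indexed tensor powers of Mackey functors over a finite group. We prove all of
these presentations by one short argument. The relations make sense for
semi-Mackey functors, and on free semi-Mackey functors the result can be read
off from the tom Dieck splitting. A single cofiber sequence then gives the
general case. The proof uses no Tambara functors, ring spectra, induction on the
group or higher categories. We recover as corollaries the topological model for
free Tambara functors and the description of Tambara functors as multiplicative
Mackey functors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a finite group $G$. The symmetric powers, norms and indexed tensor powers of
Mackey functors are defined through Eilenberg MacLane spectra, by
\begin{gather*}
  Sym_n(\M) \defeq \upi\big((\HH\M)^{\wedge n}/\Sigma_n\big), \qquad
  N_H^G \M \defeq \upi (N_H^G \HH\M), \\
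  \M^{\otimes T} \defeq \upi \big((\HH\M)^{\wedge T}\big).
\end{gather*}
The main result of Ullman's paper~\cite{Ull} presents these by generators and
relations. Our purpose is to give a short proof of it. We first restate it in a
form which covers all the cases together.

For a finite $G$-set $I$, an \emph{$I$-spectrum} is a functor $a \mapsto E_a$
from the translation category of $I$ to orthogonal spectra. It amounts to one
equivariant spectrum for the stabilizer of a point in each orbit. A
\emph{(semi-)Mackey functor over $I$} is defined as usual, but on finite
$G$-sets over $I$; ``semi'' means that the values are commutative monoids. We
write $r_f$ and $t_f$ for restrictions and transfers. If $E_U$ denotes the
pullback of $E$ along $U \to I$ and $S$ the sphere spectrum, then
$\upi E(U) = [S_U, E_U]$ is a Mackey functor over $I$. For $i : U \to V$, taking
wedges and smash products over the fibers gives functors $i_*$ and $i_\star$
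from $U$-spectra to $V$-spectra.

We consider a functor $P$ from $I$-spectra to $J$-spectra, together with a class
of \emph{admissible} maps of finite $G$-sets, in either of two cases.
\begin{description}
\item[Case 1] $P = \phi_\star$ for a map $\phi : I \to J$ of finite $G$-sets. An
admissible map is a map $i : U \to V$ equipped with maps $U \to I$ and $V \to J$
which exhibit it as a pullback of $\phi$.
\item[Case 2] $I = J = \ast$ and $P(E) = E^{\wedge n}/\Sigma_n$. A map
$i : U \to V$ is admissible if each of its fibers has $n$ elements.
\end{description}
An admissible $i$ gives a natural map $q : i_\star E_U \to P(E)_V$, which is an
isomorphism in Case~1 and the quotient map in Case~2. For cofibrant $E$ we thus
have an operation
\begin{align*}
  \nu_i : \upi E(U) \to \upi P(E)(V), \qquad u \mapsto q \circ i_\star(u).
\end{align*}
Finally, given maps $W \xrightarrow{k} U \xrightarrow{i} V$ of finite $G$-sets,
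let $D$ be the $G$-set of pairs $(v,s)$, where $v \in V$ and $s$ is a section of
$k$ over $i^{-1}(v)$. Evaluation and the projections form the \emph{exponential
diagram}
\begin{align}\label{eq:exp}
\xymatrix{
 U \times_V D \ar[d]_-{e} \ar[rr]^-{i'} && D \ar[d]^-{p} \\
 W \ar[r]_-{k} & U \ar[r]_-{i} & V. }
\end{align}
If $i$ is admissible then so is its pullback $i'$.

\begin{definition}\label{def:F}
Let $\M$ be a semi-Mackey functor over $I$ and $X$ a finite $G$-set over $J$.
The abelian group $F(\M)(X)$ has a generator
$(U \xrightarrow{i} V \xrightarrow{j} X, u)$ for each admissible $i$, map $j$
over $J$ and element $u \in \M(U)$. The relations are the following.
\begin{enumerate}[(i)]
\item Isomorphic data give equal generators.
\item If $V = V_1 \amalg V_2$, a generator is the sum of its parts over $V_1$
and $V_2$.
\item In the situation of~\eqref{eq:exp}, for every $w \in \M(W)$,
\begin{align*}
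  (U \xrightarrow{i} V \xrightarrow{j} X,\, t_k w)
  = (U \times_V D \xrightarrow{i'} D \xrightarrow{jp} X,\, r_e w).
\end{align*}
\end{enumerate}
\end{definition}

\begin{thm}[Theorems 6.2, 6.3, 6.4 and 8.8 of~\cite{Ull}]\label{thm:main}
Let $E$ be a cofibrant, $(-1)$-connected $I$-spectrum. For every finite $G$-set
$X$ over $J$ there is a natural isomorphism
\begin{align*}
  \Theta : F(\upi E)(X) &\xrightarrow{\cong} \upi P(E)(X) \\
  (U \xrightarrow{i} V \xrightarrow{j} X, u) &\mapsto t_j \nu_i(u).
\end{align*}
Under it, transfers in $X$ act on generators by composition, and restrictions
act by pullback.
\end{thm}

Take $E = \HH\M$. Then Case~2 presents $Sym_n(\M)$, and Case~1 presents the
multiplicative push forward $\phi_\star \M \defeq \upi \phi_\star \HH\M$. The
latter is $N_H^G \M$ when $\phi$ is $G/H \to \ast$. Applied to the pullback of a
$G$-Mackey functor $\M$ along $\phi : T \to \ast$, it gives $\M^{\otimes T}$.

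The proof in~\cite{Ull} starts from the identification of $\upi$ of a free
commutative ring spectrum with a free Tambara functor, which is established
in~\cite{UTamb} by induction on $G$. It constructs that Tambara functor
algebraically and locates the norms inside it. It then finds their relations by
two more inductions on $G$, using geometric fixed points and monoidal pairings.

Later, Hoyer~\cite{Hoyer} described the norm as a left Kan extension between
categories of spans (see also~\cite{Spitz}), and Hill and Mazur~\cite{HM} gave
explicit norm functors for cyclic $p$-groups. Cnossen, Haugseng, Lenz and
Linskens~\cite{CHLL} identified the norms of $(-1)$-connected spectra with norms
of space-valued Mackey functors. Building on this, Lenz, Linskens and
P\"utzst\"uck~\cite{LLP} identified $(-1)$-connected commutative ring
$G$-spectra with space-valued Tambara functors. These last results go well
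beyond $\upi$, but they rest on the spectral Mackey functor model of $G$-spectra
and on parametrized higher algebra.

Our argument needs only the basic homotopical properties of smash powers, the
Wirthm\"uller isomorphism, and $\upi$ of a suspension spectrum. The obstacle to
a direct proof is that relation (iii) expands the power of a sum, but not the
power of a difference. This makes $F$ hard to compute even on a represented
Mackey functor. We avoid that computation by choosing a resolution in which
neither the generators nor the relations involve subtraction.

Several of the ideas are borrowed. Definition~\ref{def:F} and the map $\Theta$
are Ullman's. The right exactness in Lemma~\ref{lem:cone} is the kind used by
Bouc~\cite{Bouc} to define tensor induction, and it is a form of the familiar
fact that smash powers preserve sifted colimits. Reduction to free objects is
used for norms in~\cite{Ull} and by Read~\cite{Read}. The idea of handling norms
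on spans before group completion appears in~\cite{Hoyer} and in the work of
Bachmann and Hoyois~\cite{BH}, which together with~\cite{CHLL} are the closest
to our approach. What we add is the direct comparison in
Section~\ref{sec:proof}, which treats symmetric powers and norms alike and never
needs any structure on $F(\M)(X)$ beyond that of an abelian group.

We check that $\Theta$ is well defined in Section~\ref{sec:transfer}, and
compute $\upi P$ on $G$-sets and on mapping cones in Section~\ref{sec:powers}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In
Section~\ref{sec:tambara} we deduce the versions of the theorem which~\cite{Ull}
states in terms of free Tambara functors, as well as its characterization of
Tambara functors.

All homotopical notions for $I$-spectra are taken orbit by orbit, with complete
universes. We use the positive complete model structure of~\cite{HHR}, in which
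pullbacks and the functors $i_*$ preserve cofibrancy. It has the same weak
equivalences as the one used in~\cite{Ull}, and hence gives the same derived
functors. We write $S_c = F_1 S^1 \to S$ for the usual cofibrant approximation
of the sphere.

\section{Multiplicative Push Forwards and Transfers}\label{sec:transfer}

In this section we state the three standard results that we need, and show that
$\Theta$ is well defined. Let $E_G\Sigma_n$ be the universal $\Sigma_n$-free
$(G \times \Sigma_n)$-CW complex.

\begin{prop}[Appendix B of~\cite{HHR}]\label{prop:hhr}
The functors $i_\star$ and $P$ preserve weak equivalences between cofibrant
objects, and take cofibrations between cofibrant objects to $h$-cofibrations.
The map $i_\star S_c \to i_\star S = S$ is a weak equivalence. So is
\begin{align*}
  {E_G\Sigma_n}_+ \wedge_{\Sigma_n} E^{\wedge n} \to E^{\wedge n}/\Sigma_n
\end{align*}
for every cofibrant $G$-spectrum $E$.
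\end{prop}

In particular $i_\star$ and $P$ pass to homotopy categories, where $i_\star$
preserves the sphere. This gives the meaning of $i_\star(u)$ in the definition
of $\nu_i$. The operations $\nu_i$ are natural in $E$, and they commute with
pullback along maps $V' \to V$ because they are defined fiberwise.

\begin{prop}[Wirthm\"uller isomorphism; Appendix B of~\cite{HHR}]\label{prop:wirth}
For a map $k : W \to U$ of finite $G$-sets and a $W$-spectrum $C$, the map from
$k_* C$ to the product of $C$ over the fibers of $k$ is a weak equivalence.
\end{prop}

The fiberwise product is right adjoint to pullback, so we obtain a bijection
$[S_U, k_* C] \cong [S_W, C]$. It sends a map to its \emph{component}: pull back
to $W$, and at each $x \in W$ project to the wedge summand indexed by $x$. We
write $\langle w \rangle$ for the map with component $w$. The transfer of
$w \in \upi E(W)$ is then, by definition,
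\begin{align*}
  t_k w = \nabla_k \circ \langle w \rangle,
\end{align*}
where $\nabla_k : k_* E_W \to E_U$ is the fold map.

For a $G$-space $B$ over $J$, let $\Sigma^\infty B_+$ be the $J$-spectrum formed
by the suspension spectra of the fibers. A map $c : V \to B$ over $J$ defines an
element of $\upi \Sigma^\infty B_+(V)$, which we also call $c$.

\begin{prop}[tom Dieck splitting in degree zero; Chapter V of~\cite{LMS}]\label{prop:tomdieck}
Let $B$ be a $G$-CW complex over $J$. Consider diagrams
$B \xleftarrow{c} V \xrightarrow{j} X$ over $J$, where $V$ is a finite $G$-set
and $c$ is taken up to $G$-homotopy. Their isomorphism classes form a monoid
under disjoint union, and $(c,j) \mapsto t_j(c)$ identifies its group completion
with $\upi \Sigma^\infty B_+(X)$.
\end{prop}

We next prove the distributive law for $\nu_i$. It is well known
(compare~\cite{Brun} and Proposition~8.6 of~\cite{Ull}).

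\begin{lem}\label{lem:distr}
In the situation of~\eqref{eq:exp}, with $i$ admissible and $E$ cofibrant, we
have $\nu_i(t_k w) = t_p \nu_{i'}(r_e w)$ for all $w \in \upi E(W)$.
\end{lem}
\begin{proof}
Put $C = E_W$. Multiplying out gives an isomorphism
$\delta : i_\star k_* C \to p_* i'_\star e^* C$, which at $v \in V$ is
\begin{align*}
  \bigwedge_{a \in i^{-1}(v)} \ \bigvee_{x \in k^{-1}(a)} C_x \ \cong
  \bigvee_{(v,s) \in D} \ \bigwedge_{a \in i^{-1}(v)} C_{s(a)}.
\end{align*}
Under $\delta$, the projection to the summand $(v,s)$ is the smash product of
the projections to the summands $s(a)$, and $\nabla_p$ is $i_\star \nabla_k$.
These are point-set identities in which all smash factors are cofibrant, so they
hold for the derived functors too. By the first, the component of
$\delta \circ i_\star \langle w \rangle$ is $i'_\star e^*$ applied to the
component of $\langle w \rangle$. That is,
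\begin{align}\label{eq:component}
  \delta \circ i_\star \langle w \rangle = \langle i'_\star (r_e w) \rangle.
\end{align}
Composing with $\nabla_p$ and using the second, we find
$i_\star(t_k w) = t_p\, i'_\star(r_e w)$. Now apply $q$.
\end{proof}

Thus $\Theta$ respects relation (iii). It respects (i) and (ii) because $\nu_i$
commutes with pullback. The same fact, with the Mackey axioms for $\upi P(E)$,
gives the last sentence of Theorem~\ref{thm:main}. It remains to prove that
$\Theta$ is bijective.

\section{Powers of $G$-Sets and of Mapping Cones}\label{sec:powers}

In this section we make two computations of $\upi P$. The first concerns the
suspension spectrum of a $G$-set.

\begin{lem}\label{lem:gset}
Let $Z$ be a $G$-set over $I$, possibly infinite, and let $L = S_c \wedge Z_+$.
Then $P(L)$ is $(-1)$-connected. Let $\Gamma$ be the group completion of the
monoid of isomorphism classes of diagrams
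\begin{align*}
  Z \xleftarrow{z} U \xrightarrow{i} V \xrightarrow{j} X,
\end{align*}
with $z$ over $I$, $i$ admissible and $j$ over $J$. Then
$(z,i,j) \mapsto t_j \nu_i(z)$ is an isomorphism $\Gamma \to \upi P(L)(X)$.
\end{lem}
\begin{proof}
We find an equivalence $P(L) \simeq \Sigma^\infty B_+$ and, for each $V$ over
$J$, a bijection between homotopy classes of maps $c : V \to B$ over $J$ and
isomorphism classes of pairs $(z,i)$, under which $c = \nu_i(z)$.
Proposition~\ref{prop:tomdieck} then finishes the proof.

In Case~1, let $B$ have fiber $\prod_{a \in \phi^{-1}(b)} Z_a$ over $b \in J$.
Then $P(L) = \phi_\star S_c \wedge B_+ \simeq \Sigma^\infty B_+$. A map
$c : V \to B$ over $J$ is the same as a map $z : V \times_J I \to Z$ over $I$,
and $\nu_i(z) = c$ by definition.

In Case~2, let $B = E_G\Sigma_n \times_{\Sigma_n} Z^n$ and consider
\begin{align}\label{eq:zigzag}
  P(L) \leftarrow {E_G\Sigma_n}_+ \wedge_{\Sigma_n} L^{\wedge n}
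  \to \Sigma^\infty B_+.
\end{align}
Both maps are weak equivalences by Proposition~\ref{prop:hhr}. For the second,
filter by the cells of $E_G\Sigma_n \times Z^n$: on each cell the map is a
suspension of one induced from an indexed smash power of $S_c \to S$.

Passing to the set $Q$ of orderings of the fibers of $i$, we see that a pair
$(z,i)$ is the same as a $\Sigma_n$-free $(G \times \Sigma_n)$-set $Q$ with
$Q/\Sigma_n = V$, together with an equivariant map $Q \to Z^n$. There is an
equivariant map $Q \to E_G\Sigma_n$, unique up to homotopy, and on
$\Sigma_n$-orbits we obtain $c : V \to B$. Conversely, $c$ recovers $Q \to Z^n$
by pulling back the covering $E_G\Sigma_n \times Z^n \to B$, and homotopic maps
give isomorphic results by unique path lifting. This is the required bijection.
Finally, $\nu_i(z)$ is represented by the map
$Q_+ \wedge_{\Sigma_n} S_c^{\wedge n} \to P(L)$ induced by $Q \to Z^n$. The map
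$Q \to E_G\Sigma_n$ lifts it to the middle term of~\eqref{eq:zigzag}, and the
image of the lift in $\Sigma^\infty B_+$ represents $c$.
\end{proof}

The second computation says that $\upi P$, though not additive, is right exact
in a suitable sense.

\begin{lem}\label{lem:cone}
The functor $P$ takes cofibrant, $(-1)$-connected spectra to $(-1)$-connected
spectra. Let $f : K \to L$ be a map of cofibrant, $(-1)$-connected $I$-spectra
with mapping cone $C$, and let $d_0 = (1,0)$ and $d_1 = (1,f)$ be the two maps
$L \vee K \to L$. Then the following sequence is exact.
\begin{align*}
  \upi P(L \vee K) \xrightarrow{P(d_0) - P(d_1)} \upi P(L) \to \upi P(C) \to 0
\end{align*}
\end{lem}
\begin{proof}
The cone $C = L \cup_f (K \wedge \Delta^1)$ is the realization of a simplicial
spectrum with $C_m = L \vee K^{\vee m}$. Its two faces $C_1 \to C_0$ are $d_0$
and $d_1$, and each of the $m$ degeneracies $C_{m-1} \to C_m$ omits a different
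copy of $K$. Realization commutes with smash products and orbits, so
$P(C) = |P(C_\bullet)|$.

Multiplying out splits $P(C_m)$ as the wedge of its degenerate part and a
summand $N_m$, made up of the terms which involve all $m$ copies of $K$. Hence
$P(C)$ is built from $P(L)$ by attaching $N_m \wedge \Delta^m_+$ along
$N_m \wedge \partial\Delta^m_+$ for $m = 1, 2, \ldots$, and $N_m$ is trivial for
large $m$. Suppose that all the $P(C_m)$, and so all the $N_m$, are
$(-1)$-connected. Then so is $P(C)$. The attachments with $m \geq 2$ do not
change $\upi$, and the one with $m = 1$ takes the cokernel of $P(d_0) - P(d_1)$
on $\upi N_1$. This difference vanishes on the degenerate summand of $P(C_1)$,
so we obtain the exact sequence.

It remains to prove the first assertion. Suppose that $E$ is cofibrant and
equivalent to a CW spectrum with cells in dimensions $0, \ldots, d$. If $d = 0$
then $P(E)$ is $(-1)$-connected by Lemma~\ref{lem:gset}. Otherwise $E$ is
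equivalent to a cone $C$ for which $K$ and $L$, and so all the $C_m$, need only
cells in dimensions $0, \ldots, d-1$. By induction and the previous paragraph,
$P(E)$ is $(-1)$-connected. In general $E$ is equivalent to the colimit of a
sequence of cofibrations between such spectra. The functor $P$ commutes with
this colimit and takes the cofibrations to $h$-cofibrations.
\end{proof}

\section{Resolutions by Semi-Mackey Functors}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. We fix $X$, and abbreviate
$F(\M)(X)$ to $F(\M)$ and $\upi P(E)(X)$ to $\Pi(E)$. We regard $\Pi$ as a
functor on the homotopy category. The functor $F$ preserves surjections, since
a surjection of semi-Mackey functors is onto on generators. For every
sub-semi-Mackey functor $\R \subseteq \upi E$, the formula for $\Theta$ defines
a map
\begin{align*}
  \Theta_{\R} : F(\R) \to \Pi(E),
\end{align*}
natural in the pair $(E, \R)$. We call $\R$ \emph{ample} if every element of
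$\upi E$ is a difference of two elements of $\R$.

For a $G$-set $Z$ over $I$, let $\eff(U) \subseteq \upi \Sigma^\infty Z_+(U)$
consist of the elements $t_k(z)$, for spans
$Z \xleftarrow{z} W \xrightarrow{k} U$ over $I$ with $W$ finite. This is the
sub-semi-Mackey functor generated by the inclusions of the orbits of $Z$. It is
ample by Proposition~\ref{prop:tomdieck}.

\begin{lem}\label{lem:free}
The map $\Theta_{\eff} : F(\eff) \to \Pi(\Sigma^\infty Z_+)$ is an isomorphism.
\end{lem}
\begin{proof}
By relations (i) and (ii) there is a homomorphism $\Gamma \to F(\eff)$ sending
$(z,i,j)$ to $(U \xrightarrow{i} V \xrightarrow{j} X, z)$. It is surjective,
since relation (iii) rewrites a generator with $u = t_k(z)$ as one with
$u = r_e(z) = z \circ e$. Its composite with $\Theta_{\eff}$ is the isomorphism
of Lemma~\ref{lem:gset}. Hence both maps are isomorphisms.
\end{proof}

Now let $E$ be $(-1)$-connected and let $\R \subseteq \upi E$ be ample. Let $Z$
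be the disjoint union of one copy of $O$ for each element of $\R(O)$, where $O$
runs over the orbits over $I$ up to isomorphism. These elements define a map
$\rho : \Sigma^\infty Z_+ \to E$ which carries $\eff$ onto $\R$. Since $\R$ is
ample, $\rho$ is surjective on $\upi$, so its fiber is $(-1)$-connected. We thus
have a cofiber sequence
\begin{align}\label{eq:resolution}
  K \xrightarrow{f} L \xrightarrow{\rho} E, \qquad L \simeq \Sigma^\infty Z_+,
\end{align}
to which Lemma~\ref{lem:cone} applies.

\begin{lem}\label{lem:onto}
If $E$ is $(-1)$-connected and $\R \subseteq \upi E$ is ample, then
$\Theta_{\R}$ is surjective.
\end{lem}
\begin{proof}
The composite $F(\eff) \to \Pi(L) \to \Pi(E)$ is surjective by
Lemmas~\ref{lem:free} and~\ref{lem:cone}, and it factors through $\Theta_{\R}$.
\end{proof}

We obtain injectivity by applying this lemma a second time, to $L \vee K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
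Put $\M = \upi E$. By Lemma~\ref{lem:onto}, $\Theta = \Theta_{\M}$ is
surjective. Form~\eqref{eq:resolution} for the pair $(E,\M)$, and define a
sub-semi-Mackey functor
\begin{align*}
  \R \defeq \{ x \in \upi(L \vee K) : d_0 x \in \eff
  \text{ and } d_1 x \in \eff \}.
\end{align*}
We claim that $\R$ is ample. Given $x \in \upi(L \vee K)(U)$, write
$d_0 x = a_0 - c_0$ and $d_1 x = a_1 - c_1$ with all four terms in $\eff(U)$.
Regard $c = c_0 + c_1$ as an element of $\upi(L \vee K)(U)$, so that
$d_0 c = d_1 c = c$. Then $x + c$ and $c$ both lie in $\R(U)$, which proves the
claim.

Now consider the commutative diagram below.
\begin{align*}
\xymatrix{
 F(\R) \ar@{->>}[d] \ar[rrr]^-{F(d_0) - F(d_1)} &&&
 F(\eff) \ar[d]^-{\cong} \ar@{->>}[r]^-{F(\rho)} & F(\M) \ar[d]^-{\Theta} \\
 \Pi(L \vee K) \ar[rrr]_-{\Pi(d_0) - \Pi(d_1)} &&&
 \Pi(L) \ar[r]_-{\Pi(\rho)} & \Pi(E) }
\end{align*}
The left vertical map is surjective by Lemma~\ref{lem:onto}, the middle one is
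bijective by Lemma~\ref{lem:free}, and the bottom row is exact by
Lemma~\ref{lem:cone}. The top row composes to zero, because
$\rho d_0 = \rho d_1$ as maps $\R \to \M$. Lift an element of the kernel of
$\Theta$ to $y \in F(\eff)$. The image of $y$ in $\Pi(L)$ comes from
$\Pi(L \vee K)$, and hence from $F(\R)$. So $y$ itself comes from $F(\R)$, and
$F(\rho)(y) = 0$.
\end{proof}

\emph{Remark:} If $\eff$ is replaced by its group completion, the proof of
Lemma~\ref{lem:free} breaks down, since $u$ may then be a difference of spans.
That case is Lemma~5.5 of~\cite{Ull} for indexed tensor powers, and is proved
there by induction on $G$ and a rank count on geometric fixed points. Here it is
an instance of the theorem and not a step in its proof.

\section{Applications to Tambara Functors}\label{sec:tambara}

In this section we relate Theorem~\ref{thm:main} to Tambara functors. A
\emph{(semi-)Tambara functor} is a (semi-)Mackey functor with functions
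$n_i : \M(U) \to \M(V)$ for all maps $i : U \to V$ of finite $G$-sets. These
must be functorial, commute with restrictions across pullback squares, and
satisfy the distributive law $n_i t_k = t_p n_{i'} r_e$ for each
diagram~\eqref{eq:exp}.

We use two further published results. The levelwise group completion of a
semi-Tambara functor is the universal Tambara functor to which it
maps~\cite{Tambara}. Also, $\upi$ of a commutative ring $G$-spectrum is a
Tambara functor, in which $n_i(u)$ is $i_\star(u)$ followed by
multiplication~\cite{Brun}. Write
$\CC(E) = \bigvee_{n \geq 0} E^{\wedge n}/\Sigma_n$. The starting point
of~\cite{Ull} now becomes a corollary.

\begin{cor}[Corollary 5.8 of~\cite{UTamb}; Corollary 2.13 of~\cite{Ull}]\label{cor:free}
Let $E$ be a cofibrant, $(-1)$-connected $G$-spectrum and $\M = \upi E$. Then
$\upi \CC(E)$ is the free Tambara functor on $\M$, and its part of degree $n$ is
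$Sym_n(\M)$.
\end{cor}
\begin{proof}
For $u \in \M(U)$ and $i$ of degree $n$ we have $n_i(u) = \nu_i(u)$. We may
split any $V$ according to the size of the fibers of $i$. So
Theorem~\ref{thm:main} identifies the part of degree $n$, and presents
$\upi \CC(E)(X)$ by the elements $t_j n_i(u)$, with $i$ arbitrary, subject to
(i)--(iii).

Let $\alpha$ be a map of Mackey functors from $\M$ to a Tambara functor. An
extension to a map of Tambara functors must send $t_j n_i(u)$ to
$t_j n_i(\alpha u)$, and this rule respects the relations. The Tambara axioms
rewrite any restriction, transfer or norm of $t_j n_i(u)$ in the same form, by
formulas which also hold in the target. Hence these elements form a
sub-semi-Tambara functor on which our rule is a map of semi-Tambara functors.
Its group completion is $\upi \CC(E)$, and the result follows.
\end{proof}

Next let $\phi : T \to \ast$, let $E$ be a cofibrant, $(-1)$-connected
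$T$-spectrum, and let $\eta : E \to (\phi_* E)_T$ be the inclusion of the wedge
summands. The following gives Theorem~3.5 of~\cite{Ull} when $T = G/H$, and
Theorem~4.6 of~\cite{Ull} when $E$ is pulled back from a point.

\begin{cor}\label{cor:embed}
The Mackey functor $\upi \phi_\star E$ is naturally a retract of the free
Tambara functor on $\upi \phi_* E$. Its image consists of the differences of
elements $t_j n_i(\eta u)$, where $i : V \times T \to V$ is a projection and
$u \in \upi E(V \times T)$.
\end{cor}
\begin{proof}
The fiberwise inclusion $E \to \CC(E)$ has a retraction, and hence so does
$\phi_\star E \to \phi_\star \CC(E) \cong \CC(\phi_* E)$. This map is
$\phi_\star \eta$ followed by multiplication, so it sends $\nu_i(u)$ to
$n_i(\eta u)$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:free}.
\end{proof}

Finally, Theorem~\ref{thm:main} shows that
$\upi i_\star E \cong i_\star \upi E$ for $(-1)$-connected $E$. So the canonical
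isomorphisms between composites of push forwards and pullbacks pass from spectra
to Mackey functors. Following~\cite{Ull}, a \emph{multiplicative Mackey functor}
is a $G$-Mackey functor $\M$ with maps $\mu_i : i_\star \M_U \to \M_V$, for all
$i : U \to V$, such that
\begin{enumerate}[(a)]
\item $\mu_i$ is the identity when $i$ is the identity of a point,
\item $\mu_{ji} = \mu_j \circ j_\star \mu_i$,
\item the pullback of $\mu_i$ along $V' \to V$ is the map $\mu$ attached to the
pullback of $i$, and
\item $\mu_i \circ i_\star \nabla_k = \nabla_p \circ p_* \mu_{i'} \circ \delta$
for each diagram~\eqref{eq:exp}.
\end{enumerate}

\begin{cor}[Theorem 8.11 of~\cite{Ull}]\label{cor:mult}
The formula $n_i = \mu_i \nu_i$ gives an isomorphism from the category of
multiplicative Mackey functors to the category of Tambara functors.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, a map $i_\star \M_U \to \M_V$ is the same as a family
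of functions $\M(V' \times_V U) \to \M(V')$, indexed by the maps $V' \to V$,
which commute with restrictions and satisfy the distributive law. So families
$\{\mu_i\}$ satisfying (c) correspond bijectively to families $\{n_i\}$ with
these two properties.

The other conditions can be tested on generators. As all the maps commute with
transfers, and (c) lets us change the base, it suffices to test them on the
values of the operations $\nu$ over the whole base. Since
$\nu_{ji}(u) = \nu_j \nu_i(u)$, conditions (a) and (b) say exactly that the
$n_i$ are functorial. By~\eqref{eq:component}, the two sides of (d) send
$\nu_i \langle w \rangle$ to $n_i t_k w$ and $t_p n_{i'} r_e w$, so (d) holds
automatically. In the same way, a map of Mackey functors commutes with the
$\mu_i$ if and only if it commutes with the $n_i$.
\end{proof}

\end{document}
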